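# Existence, uniqueness and orbital stability of compactons and compact vortices in the nonlinear dispersive Gross–Pitaevskii GP$(m,n)$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GP$(n,n)$ equation with $n>1$ and the GP$(m,1)$ equation with $0<m<1$ are known to have one-dimensional compactons for specially matched potentials and nonlinearities. We treat both equations in any dimension with independent coefficients, under a sign condition and either periodicity or a condition at infinity. Compactons exist exactly when an associated Schrödinger operator has Morse index $N\ge1$, and they are unique up to phase exactly when $N=1$. For GP$(n,n)$ with constant potential and finite $N$, an indefinite conservation law gives global measure-valued solutions and, under a nondegeneracy condition, orbitally stable compactons. On the line these have exactly $N$ humps. In two and three dimensions, ring-shaped nonlinearities give orbitally stable compact vortices of every charge. We also obtain explicit stability ranges for both equations with nonconstant potentials.

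## 1. Introduction

Compactons are solitary waves that vanish outside a bounded set. Rosenau and Hyman [1] found them in KdV equations with nonlinear dispersion, and Yan [2] obtained envelope compactons for a Schrödinger analogue. In [3], Yan added a space-modulated potential and nonlinearity, which gives the GP$(m,n)$ equation. He showed that GP$(n,n)$ with $n>1$ and GP$(m,1)$ with $0<m<1$ have compactons on the line when both coefficients are generated by one similarity variable $X(x)$. Uniqueness and stability were not considered, and the three-dimensional equation was left for future work.

Rigorous stability results are available for a different degenerate model, $iu_t+\bar u(uu_x)_x+|u|^{p-2}u=0$. They include variational characterizations [4], local well-posedness and stability of a compact breather [5], and a sharp spectral stability threshold [6]. These concern one-dimensional, single-hump waves with constant coefficients. Compactly supported solutions of stationary equations with sublinear absorption have been studied in [7–10], including eigenvalue problems on bounded domains [9]. For non-compact vortices of the cubic–quintic equation, spectral stability was investigated in [11].

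Here we replace the matching condition of [3] by necessary and sufficient conditions for existence and uniqueness in every dimension. We then prove nonlinear stability, including that of multi-hump and vortex compactons. To our knowledge, no such stability result was known for GP$(m,n)$.

Several tools are classical. Compact support follows from the usual barrier argument [8], and existence from the mountain pass method [12]. The stability schemes are those of Cazenave–Lions [13] and Weinstein [14]. Our conserved form is an indefinite analogue of the $H^{-1}$ norm used for the porous medium equation [15]. Measure-valued solutions follow DiPerna [16], and identity (11) is in the spirit of Lassoued–Mironescu [17].

Section 2 introduces the model. Section 3 treats existence and uniqueness (Proposition 1). Section 4 treats stability (Propositions 2–5), and Section 5 concludes.

## 2. The GP$(m,n)$ equation with independent potential and nonlinearity

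Let $d\ge1$, let $v,g\in L^\infty(\mathbb R^d)$ be real, and consider
$$
i\psi_t=-\Delta F(\psi)+v(x)\psi+g(x)|\psi|^{m-1}\psi,\qquad F(z)=|z|^{n-1}z. \tag{1}
$$
For $\psi=e^{i\omega t}\phi(x)$ and $u=F(\phi)$, both families in [3] reduce to
$$
Hu+W|u|^{q-1}u=0,\qquad H=-\Delta+V,\qquad 0<q<1, \tag{2}
$$
with the following coefficients.

*System I* ($m=n>1$): $\quad q=1/n,\quad V=g,\quad W=v+\omega$.

*System II* ($n=1$, $0<m<1$): $\quad q=m,\quad V=v+\omega,\quad W=g$.

We assume throughout that $\inf W>0$. This is the sign in Cases 1 and 3 of Table I of [3]. We consider two classes of media:

- **(L)** $V\ge0$ outside some ball.
- **(P)** $V$ and $W$ are periodic with respect to a common lattice.

Both choices of $X(x)$ illustrated in [3] give periodic coefficients.

Write
$$
h(u,\eta)=\int\nabla u\cdot\nabla\bar\eta+Vu\bar\eta,\qquad h(u)=h(u,u).
$$
The *Morse index* $N$ is the supremum of the dimensions of subspaces of $C_c^\infty$, or equivalently of $H^1$, on which $h$ is negative definite. It is finite under (L). Under (P) it is $0$ or $\infty$, because a negative direction can be translated.

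Let $E=H^1\cap L^{q+1}$. The inequality $\|u\|_2^2\le\varepsilon\|\nabla u\|_2^2+C_\varepsilon\|u\|_{q+1}^2$ holds on each unit cube $K$. Summing over cubes gives
$$
\|u\|_2^2\le\varepsilon\|\nabla u\|_2^2+C_\varepsilon\sup_K\|u\|_{L^{q+1}(K)}^{1-q}\|u\|_{q+1}^{q+1}
\le\varepsilon\|\nabla u\|_2^2+C_\varepsilon\|u\|_{q+1}^2. \tag{3}
$$
A *localized solution* is a nonzero, possibly complex, weak solution $u\in E$ of (2). These are the nonzero critical points of
$$
J(u)=\frac12h(u)+\frac1{q+1}\int W|u|^{q+1}.
$$

## 3. General theory of localized solutions

*Compact support.* Let $u$ be a localized solution. Kato's inequality gives $\Delta|u|\ge V|u|+W|u|^q$. The local maximum estimate for subsolutions [18, Theorem 8.17] then gives
$$
\sup_{B_1(y)}|u|\le C\|u\|_{L^2(B_2(y))}.
$$
Thus $u$ is bounded and tends to zero at infinity. Since $\Delta u$ is bounded, $u\in C^1$.

Outside a large ball we therefore have $\Delta|u|\ge c|u|^q$, with $c=\frac12\inf W$. Put $\alpha=2/(1-q)$ and choose $c_0>0$ with $c_0^{1-q}\alpha(\alpha+d-2)=c$. Then $b=c_0|x-y|^\alpha$ solves $\Delta b=cb^q$. For large $|y|$ we have $|u|\le b$ on $\partial B_1(y)$. Testing with $(|u|-b)_+$ gives $|u|\le b$ inside, so $u(y)=0$. Hence $u$ has compact support.

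*Number of humps.* Call a connected component $\Omega$ of $\{u\ne0\}$ a *hump*. The functions $u1_\Omega$ are Lipschitz and mutually $h$-orthogonal, and (2) gives
$$
h(u1_\Omega)=-\int_\Omega W|u|^{q+1}<0. \tag{4}
$$
So $u$ has at most $N$ humps. In particular, there is no localized solution if $N=0$.

*Uniqueness.* Let $N=1$, and suppose that $u_1,u_2$ are linearly independent localized solutions. Put $p_j=(\int W|u_j|^{q+1})^{1/(q+1)}$, so that $h(u_j)=-p_j^{q+1}$. Since $h$ is not negative definite on their span,
$$
|h(u_1,u_2)|^2\ge h(u_1)h(u_2)=(p_1p_2)^{q+1}.
$$
On the other hand, test each equation with the other solution. Hölder's inequality is strict by independence, so
$$
|h(u_1,u_2)|<p_1^qp_2,\qquad |h(u_1,u_2)|<p_2^qp_1.
$$
Multiplying these gives a contradiction. Hence $u_2=cu_1$, and (2) forces $|c|=1$.

*Existence under (L).* We use the symmetric mountain pass theorem [12] in the following form. Let an even $C^1$ functional on a Banach space vanish at $0$ and satisfy the Palais–Smale condition. Suppose it is positive on a punctured ball and bounded away from zero on the boundary of that ball. If it tends to $-\infty$ at infinity in some $k$-dimensional subspace, then it has at least $k$ pairs of nonzero critical points.

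Apply this to $J$ on the real functions in $E$. By (3),
$$
J(u)\ge\tfrac14\|\nabla u\|_2^2+c\|u\|_{q+1}^{q+1}-C\|u\|_{q+1}^2,
$$
which gives the required behaviour near $0$. Since $q+1<2$, we have $J\to-\infty$ on any finite-dimensional subspace where $h$ is negative definite.

For a Palais–Smale sequence,
$$
\Big(\frac1{q+1}-\frac12\Big)\int W|u_j|^{q+1}=J(u_j)-\frac12J'(u_j)u_j\le C+o(1)\|u_j\|_E. \tag{5}
$$
The lower bound on $J$ also gives $\|u_j\|_E\le C(1+\|u_j\|_{q+1})$. So the sequence is bounded, and a subsequence converges to some $u$ weakly in $E$ and strongly in $L^2_{\rm loc}$.

We have $(J'(u_j)-J'(u))(u_j-u)\to0$, and the negative part of $V$ has compact support. It follows that
$$
\|\nabla(u_j-u)\|_2^2+(p_j^q-p^q)(p_j-p)\to0,
$$
where $p_j,p$ are the weighted $L^{q+1}$ norms of $u_j,u$. Uniform convexity and (3) give $u_j\to u$ in $E$. Thus there are at least $N$ pairs of real solutions.

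*Existence under (P).* If $N>0$, the mountain pass lemma gives a Palais–Smale sequence at a positive level. It is bounded as above, and the equality in (5) keeps $\int W|u_j|^{q+1}$ away from zero. Since
$$
\int W|u_j|^{q+1}\le\|V\|_\infty\|u_j\|_2^2+o(1),
$$
the first inequality in (3) keeps $\sup_K\|u_j\|_{L^{q+1}(K)}$ away from zero. After lattice translations, a subsequence has a nonzero weak limit, which solves (2). This solution has compact support, so sums of distant lattice translates give infinitely many solutions.

We have proved the following.

**Proposition 1.** *Consider System I or II in any dimension, with $\inf W>0$ and either (L) or (P). Every localized solution is a compacton with at most $N$ humps. Up to a constant phase:*

1. *if $N=0$, there is no compacton;*
2. *if $N=1$, there is exactly one, and it is nonnegative;*
3. *if $2\le N\le\infty$, there are at least $N$.*

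## 4. Wave propagation near the envelope compactons

Assume (L) and $N\ge1$. Let $\mathcal D$ be the completion of $C_c^\infty$ in the norm
$$
\|w\|_{\mathcal D}^2=\int|\nabla w|^2+|V||w|^2.
$$
Since $V\not\equiv0$, Poincaré's inequality gives $H^1\subset\mathcal D\subset H^1_{\rm loc}$. The form $h(w)=\|w\|_{\mathcal D}^2-2\int V_-|w|^2$ is a compact perturbation of the squared norm. We use the nondegeneracy condition

- **(ND)** $Hw=0$ has no nonzero solution in $\mathcal D$.

In the family $V_+-\tau V_-$, $\tau>0$, it fails only for a discrete set of $\tau$. Under (ND), the Fredholm alternative shows that $H:\mathcal D\to\mathcal D^*$ is an isomorphism.

If $h$ is negative definite on an $N$-dimensional subspace $S$, and $S^\perp$ is its $h$-orthogonal complement, then (ND) gives
$$
\mathcal D=S\oplus S^\perp,\qquad h(w)\ge c\|w\|_{\mathcal D}^2\quad\text{on }S^\perp. \tag{6}
$$
Indeed, $h\ge0$ on $S^\perp$ by maximality. A vector in $S^\perp$ with $h(w)=0$ lies in the kernel of $H$ by Cauchy–Schwarz, so it vanishes. Compactness then gives the lower bound.

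### 4.1 Nonlinear dispersion: conservation laws and orbital stability

Let $m=n>1$ and let $v$ be constant. A time-dependent phase removes $v$, leaving
$$
i\psi_t=HF(\psi),\qquad H=-\Delta+g. \tag{7}
$$
Assume (ND). The phase space is $Y=L^{n+1}\cap\mathcal D^*$, which contains every compactly supported function in $L^{n+1}$. For $\psi=Hw\in Y$ define
$$
M(\psi)=\int|\psi|^{n+1},\qquad Q(\psi)=-h(w).
$$
The exponents $n+1$ and $q+1$ are conjugate, and $C_c^\infty$ is dense in $E$. Hence
$$
h(w,\eta)=\int\psi\bar\eta\qquad(\eta\in E). \tag{8}
$$
Choose $e_1,\dots,e_N\in C_c^\infty$ with $h(e_j,e_k)=-\delta_{jk}$. Let $w_+$ be the component of $w$ that is $h$-orthogonal to them. Then
$$
Q(\psi)=\sum_{j=1}^N\Big|\int\psi\bar e_j\Big|^2-h(w_+). \tag{9}
$$
By (6), $Q$ is weakly upper semicontinuous on $Y$. Moreover, an upper bound on $M$ and a lower bound on $Q$ together bound $\|\psi\|_Y$.

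*Conservation laws.* Smooth decaying solutions conserve $M$, as one sees by pairing (7) with $F(\psi)$. The quantity $Q$ is conserved even by weak solutions.

To prove this, let $\psi$ be a distributional solution, weakly continuous in $L^{n+1}$, with $\psi(0)=\psi_0\in Y$. Put $\mathcal U(t)=\int_0^tF(\psi)\,ds\in L^{q+1}$. Then $H\mathcal U=i(\psi-\psi_0)\in L^{n+1}$, and
$$
\mathcal U=(1-\Delta)^{-1}\big[H\mathcal U+(1-g)\mathcal U\big].
$$
The operator $(1-\Delta)^{-1}$ maps $L^p$ into $L^r$ for $0\le1/p-1/r<2/d$. Finitely many iterations give $\mathcal U\in L^{n+1}$, and hence $\Delta\mathcal U\in L^{n+1}$. Mollification gives $\|\nabla\mathcal U\|_2^2\le\|\Delta\mathcal U\|_{n+1}\|\mathcal U\|_{q+1}$. Thus $\mathcal U(t)\in E$ and $\psi(t)\in Y$.

By (8),
$$
Q(\psi(t))-Q(\psi(s))=\operatorname{Im}\int(\psi(t)+\psi(s))\,\overline{(\mathcal U(t)-\mathcal U(s))}.
$$
So $Q(\psi(t))$ is locally Lipschitz. At each Lebesgue point of $t\mapsto F(\psi(t))\in L^{q+1}$, its derivative is $2\operatorname{Im}\int\psi\overline{F(\psi)}=0$. Hence it is constant.

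*Global solutions.* An *admissible solution* with datum $\psi_0\in Y$ consists of a map $t\mapsto\psi(t)\in Y$ and a measurable family of probability measures $\nu_{t,x}$ on $\mathbb C$. We require that $\psi$ be weakly continuous in $L^{n+1}$, that $\psi(0)=\psi_0$, and that
$$
\psi=\langle\nu,z\rangle,\qquad i\psi_t=H\langle\nu,F\rangle\quad\text{in distributions},
$$
$$
\int\langle\nu_{t,x},|z|^{n+1}\rangle\,dx\le M(\psi_0)\ \text{ for a.e. }t,\qquad Q(\psi(t))\ge Q(\psi_0)\ \text{ for all }t.
$$
Jensen's inequality and weak continuity give $M(\psi(t))\le M(\psi_0)$ for all $t$. By the conservation of $Q$, every ordinary weak solution satisfying this last inequality is admissible, with $\nu=\delta_\psi$.

To construct an admissible solution, let $\psi_0=Hw_0$. Choose $\eta_j\in C_c^\infty$ so that every test function is a $C^2$ limit of members of this sequence supported in a fixed ball. By (6), $h$ is nondegenerate on
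$$
Z_k=\operatorname{span}\{w_0,e_1,\dots,e_N,\eta_1,\dots,\eta_k\}.
$$
Therefore
$$
i\,h(\dot w_k,\eta)=\int F(Hw_k)\overline{H\eta}\quad(\eta\in Z_k),\qquad w_k(0)=w_0, \tag{10}
$$
is a locally Lipschitz ordinary differential equation in $Z_k$.

Taking $\eta=\dot w_k$ and real parts shows that $\psi_k=Hw_k$ conserves $M$. Taking $\eta=w_k$ and imaginary parts shows that it conserves $Q$. So the $\psi_k$ are global and uniformly bounded in $Y$. By (10), the functions $t\mapsto\int\psi_k\bar\eta_j$, $k\ge j$, are uniformly Lipschitz. Hence a subsequence converges weakly in $Y$, for every $t$, to a weakly continuous $\psi(t)$.

By the fundamental theorem on Young measures [19], a further subsequence generates probability measures $\nu$ with $\psi_k\rightharpoonup\langle\nu,z\rangle$ and $F(\psi_k)\rightharpoonup\langle\nu,F\rangle$. On each bounded time interval it also satisfies
$$
\iint\langle\nu,|z|^{n+1}\rangle\le\liminf_k\iint|\psi_k|^{n+1}.
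$$
Passing to the limit in (10) and using the semicontinuity of $Q$ gives a global admissible solution.

*Stable compactons.* Fix $\omega>0$, and let $\mathcal G_\omega$ be the set of minimizers on $Y$ of
$$
\Lambda=\frac2{n+1}M-\omega Q.
$$
By (9) and $n+1>2$, this functional is coercive and weakly lower semicontinuous. It is negative at small multiples of $He_1$. So $\mathcal G_\omega$ is nonempty and does not contain $0$.

Along a weakly convergent minimizing sequence, the sum in (9) converges. The lower semicontinuous terms $M$ and $h(w_+)$ must then converge separately to their values at the limit. Uniform convexity and (6) give strong convergence in $Y$. Thus minimizing sequences are precompact, and $\mathcal G_\omega$ is compact.

The Euler–Lagrange equation at $\phi=Hw\in\mathcal G_\omega$ is $F(\phi)=-\omega w$. Hence $u=F(\phi)$ lies in $\mathcal D\cap L^{q+1}\subset E$ and solves (2) with $W=\omega$. By Proposition 1, $\phi$ is a compacton.

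For every compacton of frequency $\omega$, (4) gives $\omega Q=M$, and therefore $\Lambda=-\frac{n-1}{n+1}M$. In particular, $M$ is constant on $\mathcal G_\omega$.

Every admissible solution satisfies $\Lambda(\psi(t))\le\Lambda(\psi_0)$. If a sequence of data approaches $\mathcal G_\omega$, the corresponding solutions at arbitrary times form a minimizing sequence. They therefore approach $\mathcal G_\omega$ too.

The measures are controlled by the uniform convexity inequality
$$
|z|^{n+1}\ge|\psi|^{n+1}+(n+1)\operatorname{Re}\big(\overline{F(\psi)}(z-\psi)\big)+c|z-\psi|^{n+1}.
$$
It gives $c\int\langle\nu,|z-\psi|^{n+1}\rangle\,dx\le M(\psi_0)-M(\psi(t))$, which is small near $\mathcal G_\omega$. This proves the next result.

**Proposition 2.** *Let $n>1$ and $d\ge1$, and let $H=-\Delta+g$ satisfy (L), (ND) and $N\ge1$. Equation (7) has a global admissible solution for every $\psi_0\in Y$.*

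*For every $\omega>0$, the set $\mathcal G_\omega$ is a nonempty, compact, orbitally stable set of compactons. More precisely, for each $\varepsilon>0$ there is $\delta>0$ such that every admissible solution with $\operatorname{dist}_Y(\psi_0,\mathcal G_\omega)<\delta$ satisfies*
$$
\sup_t\operatorname{dist}_Y(\psi(t),\mathcal G_\omega)+\operatorname*{ess\,sup}_t\int\langle\nu_{t,x},|z-\psi|^{n+1}\rangle\,dx<\varepsilon.
$$

If $\psi_0\in\mathcal G_\omega$, then $\nu=\delta_\psi$ and $\psi(t)\in\mathcal G_\omega$, so $i\psi_t=-\omega\psi$. Thus $e^{i\omega t}\psi_0$ is the only admissible solution with this datum.

### 4.2 Shape of the stable waves: humps and vortices

We keep the assumptions of Proposition 2. Let $\phi$ be any compacton of frequency $\omega$, put $u=F(\phi)$ and $\rho=|\phi|^{n-1}$, and define
$$
R(\psi)=\int\rho|\psi|^2-\omega Q(\psi),\qquad a(\eta)=h(\eta)+\omega\int\frac{|\eta|^2}{\rho}.
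$$
Where $\rho=0$, the last integrand is $0$ if $\eta=0$ and $+\infty$ otherwise. Since $\omega Q(\phi)=M(\phi)$,
$$
\Lambda(\psi)-\Lambda(\phi)=R(\psi)+\int\Big[\tfrac2{n+1}\big(|\psi|^{n+1}-|\phi|^{n+1}\big)-\rho\big(|\psi|^2-|\phi|^2\big)\Big]. \tag{11}
$$
By strict convexity of $s\mapsto s^{(n+1)/2}$, the bracket is nonnegative and vanishes only where $|\psi|=|\phi|$.

*A criterion for minimality.* Suppose that $a\le0$ on an $N$-dimensional subspace $S\subset E$. Then $h$ is negative definite on $S$. For $\psi=Hw\in Y$, write $w=\eta+w_+$ according to (6). By (8), $\int\psi\bar\eta=h(\eta)$. Completing the square gives
$$
R(\psi)=\int_{\{\rho>0\}}\rho\Big|\psi+\frac{\omega\eta}{\rho}\Big|^2+\omega h(w_+)-\omega a(\eta)\ge0.
$$
Thus $\phi\in\mathcal G_\omega$. For any other minimizer all the nonnegative terms must vanish, and $F(\psi)=-\omega w$. Therefore
$$
\psi\in\mathcal G_\omega\quad\Longrightarrow\quad|\psi|=|\phi|,\quad F(\psi)\in S,\quad a(F(\psi))=0. \tag{12}
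$$

In particular, every compacton with $N$ humps belongs to $\mathcal G_\omega$, because (4) shows that $a$ vanishes on the span of the functions $u1_\Omega$. If $N=1$, then $\mathcal G_\omega$ is the phase orbit of the unique compacton.

*One dimension.* We show conversely that every $\phi\in\mathcal G_\omega$ has $N$ humps when $d=1$.

The Wronskian $\operatorname{Im}(\bar uu')$ is constant, hence zero. So $u$ has constant phase on each hump. Replace $u$ by $\pm|u|$, with signs alternating from hump to hump. The new function is $C^1$ both at simple zeros and at zeros where $u'=0$, so it solves (2). It has the same $M$ and hence the same $\Lambda$. We may therefore assume that $\phi$ is real. Expanding $\Lambda(\phi+is\chi)$ at $s=0$ gives $R(\chi)\ge0$ for every real $\chi\in Y$.

For $\varepsilon>0$ put $b_\varepsilon=\omega/(\rho+\varepsilon)$. The operators $H+sb_\varepsilon$, $0<s\le1$, have strictly positive essential spectrum, and they have $N$ negative eigenvalues for small $s$. None has a zero eigenvalue. Indeed, a real null function $\eta$ would give $\chi=H\eta=-sb_\varepsilon\eta\in Y$ with
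$$
R(\chi)=s\int b_\varepsilon\eta^2(s\rho b_\varepsilon-\omega)<0.
$$
By continuity, $H+b_\varepsilon$ has $N$ negative eigenvalues.

By Sturm's theorem, its $N$th eigenfunction has $N$ nodal intervals. Restricting its modulus to these intervals and normalizing gives functions $\eta_j^\varepsilon\ge0$ with
$$
\|\eta_j^\varepsilon\|_2=1,\qquad \eta_j^\varepsilon\eta_k^\varepsilon=0\ \ (j\ne k),\qquad h(\eta_j^\varepsilon)+\int b_\varepsilon(\eta_j^\varepsilon)^2<0.
$$
They are bounded in $H^1$, and their squared $L^2$ norms on $\{\rho=0\}$ are $O(\varepsilon)$. Along a sequence $\varepsilon\to0$, they converge in $L^2$ and locally uniformly. The limits $\eta_j$ are nonzero and have disjoint positivity sets. Lower semicontinuity and Fatou's lemma give $a(\eta_j)\le0$. Choose a component $I_j$ of $\{\eta_j>0\}$ with $a(\eta_j1_{I_j})\le0$.

Each $I_j$ contains an interval $(z,z+\delta)$, where $z$ is the left endpoint of a hump. There are two cases.

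- Suppose $I_j$ contains a zero $z$ of $\phi$. We have $\rho>0$ almost everywhere on $I_j$, and there are finitely many humps. Hence $z$ is such an endpoint.
- Otherwise $I_j$ lies in a hump $\Omega$, on which $(H+\omega/\rho)u=0$. For $\zeta=(\eta_j1_{I_j}-\delta)_+$, integration by parts gives $a(\zeta)=\int_\Omega u^2|(\zeta/u)'|^2$. Letting $\delta\to0$ shows that $\eta_j1_{I_j}/u$ is constant on $\Omega$. Hence $I_j=\Omega$.

The $I_j$ are disjoint, so these endpoints are distinct. There are thus at least $N$ humps, and exactly $N$ by Proposition 1.

*Vortices.* Let $d\ge2$, write $x=(r\cos\theta,r\sin\theta,y)$, and suppose that $g=g(r,y)$. On functions $f(r,y)e^{i\ell\theta}$, the form $h$ equals
$$
h_\ell(f)=h(f)+\ell^2\int\frac{|f|^2}{r^2}.
$$
Its index $N_\ell$ is nonincreasing in $|\ell|$, and $N=\sum_{\ell\in\mathbb Z}N_\ell$. Assume $N_0=1$ and $N>1$. Then $N=2\kappa+1$ for some $\kappa\ge1$, and $N_\ell=1$ exactly for $|\ell|\le\kappa$.

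Apply the existence argument of Section 3 to the functions $U(r,y)e^{i\kappa\theta}\in E$ with $U$ real. These form the fixed space of a compact group of linear symmetries of $J$. By symmetric criticality [20], the critical point $u=Ue^{i\kappa\theta}$ solves (2). Since $N_\kappa=1$, (4) shows that $U$ has one sign.

The function $u$ is $C^1$ and vanishes at $r=0$, so each $Ue^{i\ell\theta}$ is Lipschitz. Using $a(u)=0$, we find
$$
a\Big(\sum_{|\ell|\le\kappa}c_\ell Ue^{i\ell\theta}\Big)=\sum_{|\ell|\le\kappa}|c_\ell|^2(\ell^2-\kappa^2)\int\frac{U^2}{r^2}\le0.
$$
This subspace has dimension $N$, so the criterion applies. By (12), every minimizer satisfies $F(\psi)=U(c_+e^{i\kappa\theta}+c_-e^{-i\kappa\theta})$ and $|F(\psi)|=|U|$. This forces $c_+c_-=0$. Hence $\mathcal G_\omega$ consists of the two phase orbits of charges $\pm\kappa$.

Each orbit is stable separately. The quantity $|\int\psi\bar u|$ equals $M(\phi)$ on one orbit and $0$ on the other, and it is continuous in time along admissible solutions.

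*Every charge occurs.* Let $d=2$ or $3$ and fix $\kappa\ge1$. Let $T$ be the $\varepsilon$-neighbourhood of the unit circle in the $(x_1,x_2)$-plane, and take $g=-\tau1_T$. Define
$$
\tau_\ell=\inf\Big\{\int|\nabla f|^2+\frac{\ell^2|f|^2}{r^2}\ :\ f=f(r,y),\ fe^{i\ell\theta}\in\mathcal D,\ \int_T|f|^2=1\Big\}.
$$
For $\ell\ge1$ the infimum is attained, by Rellich's theorem. Hence $\tau_\kappa<\tau_{\kappa+1}$.

For $d=2$, a fixed cutoff near the circle gives $\tau_{\kappa+1}=O(\varepsilon^{-1})$. For $d=3$, a logarithmic cutoff gives $\tau_{\kappa+1}=O(\varepsilon^{-2}/|\log\varepsilon|)$. Poincaré's inequality on the cross-section of $T$ gives
$$
\int_T|\nabla f|^2\ge c\varepsilon^{-2}\int_T|f|^2\qquad\text{for }f=f(r,y)\text{ with }\int_Tf=0.
$$
For small $\varepsilon$ we can therefore choose $\tau_\kappa<\tau<\tau_{\kappa+1}<c\varepsilon^{-2}$.

Then $h_\ell$ is positive definite for $|\ell|>\kappa$. For $|\ell|\le\kappa$, it has a negative direction and is positive definite on a subspace of codimension one. So it has index one and no kernel. Thus (ND) holds, $N_0=1$ and $N=2\kappa+1$.

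**Proposition 3.** *Under the assumptions of Proposition 2, the following hold for every $\omega>0$.*

1. *If $N=1$, the unique compacton is orbitally stable.*
2. *If $d=1$, the stable set $\mathcal G_\omega$ consists exactly of the compactons with $N$ humps. They have the same modulus and differ only by constant phases on the humps.*
3. *If $g=g(r,y)$, $N_0=1$ and $N=2\kappa+1\ge3$, then $\mathcal G_\omega$ consists of two orbits of compact vortices, of charges $\pm\kappa$. Each is orbitally stable in $Y$, with no symmetry imposed on the perturbations.*

*For $d=2,3$, every $\kappa\ge1$ is realized by a compactly supported attractive nonlinearity $g\le0$.*

*An explicit stable compacton.* Let $d=1$, $\alpha=2n/(n-1)$ and $c\ge\alpha+1$. Set
$$
p(x)=\begin{cases}c-\frac{1+x^2}2,&|x|\le1,\\ (c-|x|)_+,&|x|>1,\end{cases}
\qquad
g(x)=\begin{cases}-\frac{\alpha(\alpha-1)(1-x^2)}{p^2}-\frac\alpha p,&|x|\le1,\\ 0,&|x|>1.\end{cases}
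$$
Direct substitution shows that $\psi=p^{2/(n-1)}e^{i\alpha(\alpha-1)t}$ solves (7), so $N\ge1$. Since $|g|<2<\pi^2/4$, the form $h$ is positive definite on $\{w\in\mathcal D:w(0)=0\}$. Hence $N=1$ and (ND) holds, and this wave is orbitally stable.

### 4.3 Nonlinear dispersion with a modulated potential

For nonconstant $v$, the quantity $Q$ need not be conserved, but the index still controls the linearization. Consider System I with (L) and $N=1$. Let $\phi\ge0$ be the compacton, $u=\phi^n$, and $\Omega$ its hump. Substituting $\psi=e^{i\omega t}\phi(1+f_1+if_2)$ and linearizing on $\Omega$ gives
$$
\partial_tf_1=Af_2,\qquad\partial_tf_2=-Bf_1, \tag{13}
$$
$$
A=-\phi^{-n-1}\nabla\cdot(\phi^{2n}\nabla),\qquad B=nA-(n-1)W.
$$
We take the Friedrichs extension of $A$ from $C_c^\infty(\Omega)$ in $L^2(d\mu)$, where $d\mu=\phi^{n+1}dx$. The functions $(u-\delta)_+/u$ tend to $1$ as $\delta\to0$, and their forms $\int_{u>\delta}\delta^2|\nabla u|^2/u^2$ tend to zero. Hence $A1=0$.

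For test functions, $((A-W)f,f)_\mu=h(uf)$. Since $N=1$, we also have $h(uf)\ge-|h(uf,u)|^2/|h(u)|$. By density, on the form domain,
$$
(Bf,f)_\mu\ge\int W|f|^2d\mu-n\,\frac{|\int Wf\,d\mu|^2}{\int W\,d\mu}.
$$
Let $W_1=\inf W$, $W_2=\sup W$ and $\beta=(W_2-W_1)/(W_2+W_1)$. The constant $c=2W_1W_2/(W_1+W_2)$ satisfies $|W-c|\le\beta W$. If $\int f\,d\mu=0$, we may replace $W$ by $W-c$ in the numerator above. Cauchy–Schwarz then gives
$$
(Bf,f)_\mu\ge(1-n\beta^2)\int W|f|^2d\mu.
$$

An eigenvector of (13) with eigenvalue $\sigma\ne0$ satisfies $\int f_1\,d\mu=0$ and
$$
\bar\sigma(Af_2,f_2)_\mu+\sigma(Bf_1,f_1)_\mu=0.
$$
If $n\beta^2<1$ and $\operatorname{Re}\sigma\ne0$, taking real parts gives $f_1=0$, and then $f_2=0$.

**Proposition 4.** *Consider System I with (L), $N=1$ and any bounded potential. If*
$$
2\omega+\sup v+\inf v>\sqrt n\,(\sup v-\inf v),
$$
*then the linearization (13) about the compacton has no eigenvalue off the imaginary axis.*

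### 4.4 Linear dispersion: the GP$(m,1)$ equation

Let $0<m<1$ and $\inf g>0$, and suppose $v(x)\to v_\infty$ at infinity. Assume that $-\Delta+v$ has a lowest eigenvalue $\lambda_1<v_\infty$, and let $\lambda_2\le v_\infty$ be the next point of its spectrum. For $\lambda=-\omega\in(\lambda_1,\lambda_2)$, conditions (L) and (ND) hold, $N=1$ and $\mathcal D=H^1$. Let $\phi\ge0$ be the unique compacton.

*Global solutions.* An *energy solution* is a distributional solution, weakly continuous in $E$, with $J(\psi(t))\le J(\psi(0))$. It satisfies $\psi_t\in L^\infty_{\rm loc}(\mathbb R;E^*)$. Pairing the equation with $\psi$ shows that $\|\psi\|_2$ is conserved, so $\psi$ is continuous in $L^2$.

Such solutions exist for every $\psi_0\in E$. The $L^2$ Galerkin equations on $\operatorname{span}\{\psi_0,\eta_1,\dots,\eta_k\}$, with $\eta_j$ as in Section 4.1, are solvable by Peano's theorem. Their solutions conserve $\|\psi\|_2$ and $J$, so they are global and bounded in $E$. As in Section 4.1, a subsequence converges weakly in $E$ for every $t$, hence strongly in $L^2_{\rm loc}$. This suffices to pass to the limit in the equation, and $J$ is weakly lower semicontinuous by (L).

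*A spectral estimate.* Put $P=\int g\phi^{m+1}=-h(\phi)$ and
$$
\xi=H^{-1}\phi+\frac{\|\phi\|_2^2}{P}\phi.
$$
Then $h(\xi,\phi)=0$ and $h(\xi)=(H^{-1}\phi,\phi)+\|\phi\|_2^4/P$. If $h(\zeta,\phi)=0$, then $(\zeta,\phi)=h(\zeta,\xi)$. By (6) and Cauchy–Schwarz,
$$
(1-m)P\,\frac{|(\zeta,\phi)|^2}{\|\phi\|_2^4}\le c_*h(\zeta),\qquad
c_*=(1-m)\Big(1+\frac{P\,(H^{-1}\phi,\phi)}{\|\phi\|_2^4}\Big). \tag{14}
$$

Let $\gamma_1=\lambda-\lambda_1$ and $\gamma_2=\lambda_2-\lambda$. The spectrum of $H$ lies in $\{-\gamma_1\}\cup[\gamma_2,\infty)$, where $\gamma_1\gamma_2/s\le s+\gamma_1-\gamma_2$. With $p=P/\|\phi\|_2^2$, the spectral theorem gives
$$
\frac{P\,(H^{-1}\phi,\phi)}{\|\phi\|_2^4}\le\frac{p(\gamma_1-\gamma_2-p)}{\gamma_1\gamma_2}\le\frac{(\gamma_1-\gamma_2)_+^2}{4\gamma_1\gamma_2}.
$$
Thus $c_*<1$ whenever $\gamma_1-\gamma_2<\sqrt m\,(\gamma_1+\gamma_2)$, which we now assume.

*Coercivity.* Let $\psi\in E$ be close in $L^2$ to the phase orbit of $\phi$. Rotate its phase so that $\int g\phi^m\psi=(1+s)P$, with $s$ real and small. Then $\psi=(1+s)\phi+\zeta$, where $h(\zeta,\phi)=0$ and $\|\zeta\|_2$ is small. Hölder's inequality gives $\int g|\psi|^{m+1}\ge(1+s)^{m+1}P$. Hence
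$$
J(\psi)-J(\phi)\ge\tfrac12h(\zeta)-\tfrac12(1-m)Ps^2-C|s|^3.
$$
The difference of masses is
$$
D=\|\psi\|_2^2-\|\phi\|_2^2=2s\|\phi\|_2^2+2\operatorname{Re}(\zeta,\phi)+O(s^2+\|\zeta\|_2^2).
$$
Fix $c'\in(c_*,1)$. Solving for $s$ and using (14) yields
$$
(1-m)Ps^2\le c'h(\zeta)+C\big(D^2+s^4+\|\zeta\|_2^4\big).
$$
Together with (6), these estimates give, in a sufficiently small $L^2$ neighbourhood of the orbit,
$$
J(\psi)-J(\phi)+CD^2\ge c\big(s^2+\|\zeta\|_{H^1}^2\big).
$$

Along an energy solution, the left side is at most its initial value. By $L^2$ continuity, a solution starting near $\phi$ in $E$ stays near the orbit in $H^1$ for all time.

Finally, let the data tend to $\phi$, and evaluate the solutions at arbitrary times. After phase rotations these values tend to $\phi$ in $H^1$. The energy inequality gives $\limsup\int g|\psi|^{m+1}\le P$, so uniform convexity gives convergence in $L^{m+1}$ as well.

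**Proposition 5.** *Under the assumptions on $m$, $v$ and $g$ of this subsection, GP$(m,1)$ has a global energy solution for every datum in $H^1\cap L^{m+1}$. If*
$$
\lambda_1<-\omega<\lambda_1+\frac{1+\sqrt m}{2}\,(\lambda_2-\lambda_1),
$$
*its unique compacton of frequency $\omega$ is orbitally stable in $H^1\cap L^{m+1}$ among all energy solutions. This frequency range does not depend on $g$.*

## 5. Conclusions

Compactons of GP$(n,n)$ and GP$(m,1)$ need neither one space dimension nor a relation between $v$ and $g$. In the classes (L) and (P) with $\inf W>0$, one Morse index decides both existence and uniqueness. For nonlinear dispersion with constant potential, the conserved form $Q$ selects stable waves. These have the largest possible number of humps on the line, and the largest possible charge in a thin attractive ring.

Some questions remain open. For $n>1$, we have not shown that every datum has an ordinary weak solution; the stability theorem covers all ordinary solutions with $M(\psi(t))\le M(\psi_0)$ as well as the measure-valued ones. For $n>1$ with nonconstant $v$, our stability result is only spectral. Stability in periodic media, which includes the explicit waves of [3], and the spikon solutions of [3] are not treated here.
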